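\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Regeneration at the front of one-dimensional particle systems
  without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
  We consider a finite-range particle system on the integers, in
  discrete time, which spreads into empty space.  Under mild positivity
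  conditions we show that, if its law converges rapidly to equilibrium
  in the bulk, then its front has a regenerative structure with i.i.d.\
  light-tailed cycles.  The front then satisfies a strong law and a
  non-degenerate functional central limit theorem, and the process seen
  from the front converges exponentially fast.  No monotonicity,
  reversibility or coupling is assumed.  We apply the theory to several
  non-monotone models.  In particular, for branching annihilating random
  walk with large range, we prove the central limit theorem conjectured
  by Birkner, Callegaro and \v{C}ern\'y.  The same construction shows
  that, for one-dimensional probabilistic cellular automata with positive
  rates, exponential ergodicity implies perfect simulation and is stable
  under perturbation.
\end{quotation}

\section{Introduction}
\label{sec:intro}

The front of a one-dimensional particle system is continually influenced
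by the configuration behind it.  The natural route to its limit theory is
to find times after which this influence ceases for good.  Such
\emph{break times} are determined partly by the future.  Kuczek~\cite{Kuc}
introduced them for oriented percolation, obtaining the analogue of the
central limit theorem of Galves and Presutti~\cite{GP}, and Mountford and
Sweet~\cite{MS} extended his argument to finite-range contact processes.
Foss and Zachary~\cite{FZ} identified abstract conditions under which
times of this kind cut a process into i.i.d.\ cycles, and applied them to
a nearest-neighbour contact process with immunisation.  The abstract
theory does not say when break times \emph{exist}.  In each of these
papers existence comes from a special feature of the model, either
monotonicity or the fact that paths cannot cross without meeting.

In the absence of such features much less is known.  For certain
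kinetically constrained models, limit theorems for the front were obtained
in \cite{Blo,GLM,BDT} by combining relaxation behind the front with local
surgery near it.  These arguments use reversibility with respect to a
product measure, and in general give slower than exponential rates.
Recently Birkner, Callegaro and \v{C}ern\'y~\cite{BCC} proved a law of
large numbers for non-monotone systems which admit a coupling with
supercritical oriented percolation, their main example being branching
annihilating random walk.  In \cite[Section~8.3]{BCC} they conjecture a
central limit theorem, ask whether the process seen from its tip
converges, and suggest that an extension of Kuczek's construction might
settle both questions.

Our purpose is to show that the existence of break times follows from the
behaviour of the \emph{bulk}.  We assume only that, in a region containing
many particles, the law of the configuration at a given time is close to
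equilibrium.  This hypothesis mentions neither the front nor any coupling.
We work in discrete time throughout.

Two small examples show why the conclusion is not immediate.

\begin{example}\label{ex:1}
  All sums here are modulo $2$.
  \begin{compactenum}[(a)]
  \item Let $\eta_n(x)=\eta_{n-1}(x-1)+\eta_{n-1}(x+1)+\xi_{n,x}$, where
    the $\xi_{n,x}$ are i.i.d.\ non-degenerate bits.  The law of $\eta_n$
    converges to the uniform measure from every initial state.  Yet if two
    copies are driven by the same noise, a single discrepancy never
    disappears, and it spreads at the maximal speed.
  \item Let $Y_0=\theta$ be a fixed bit, let $Y_1,\dots,Y_n$ be
    independent fair bits, and put $X_i=Y_{i-1}+Y_i$.  The law of
    $(X_1,\dots,X_n)$ does not depend on $\theta$, and neither does that
    of $(X_2,\dots,X_n,Y_n)$.  However the sum of all $n+1$ variables is
    $\theta$.
  \end{compactenum}
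\end{example}

Part~(a) shows that the obvious coupling may be useless, so that we must
build our own.  In part~(b), think of the $X_i$ as the bulk and of $Y_n$
as the front.  Each region has forgotten $\theta$, but the two couplings
which express this cannot be glued together.

We overcome this as follows.  If a long interval is coupled by means of
the bulk hypothesis, there remains at its end a \emph{junction}, whose
length is proportional to the time used.  The junction can be erased by a
lucky pattern in the noise, but such patterns are too rare: the interval
would have to be longer than the hypothesis allows in order to reach one.
We therefore apply the hypothesis a second time, to the junction itself.
This leaves two much shorter junctions, and the patterns which erase these
\emph{are} frequent enough.  We look at the future noise, find such a
pattern, and place the end of the interval below it.  The result is a
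\emph{wall} which information cannot cross.  There is an analogy with the
theorem of Martinelli, Olivieri and Schonmann~\cite{MOS} that weak mixing
implies strong mixing for planar Gibbs measures, which also rests on the
boundary being one-dimensional.

In Section~\ref{sec:theory} we state the main theorem, construct the
walls, and use them to define break times.  In Section~\ref{sec:models} we
treat branching annihilating random walk, the contact process with
immunisation of arbitrary range, and ergodic automata invading empty space.
In Section~\ref{sec:harris} we relate the construction to Harris
ergodicity and obtain the results on perfect simulation and stability.
Section~\ref{sec:comments} contains some comments.

\section{Break times from loss of memory}
\label{sec:theory}

\subsection{The model and the main result}

Let $S$ be a finite set containing a \emph{vacant} state $0$ and a set
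$S_+\not\ni0$ of \emph{active} states, one of which is called $1$.  Fix a
range $\rho\ge1$.  We consider a Markov chain $\{\eta_n\}_{n\ge0}$ on
$S^{\Z}$.  Given $\eta_{n-1}$, the variables $\eta_n(x)$ are independent,
and $\eta_n(x)$ has law $p(\cdot\,|\,u)$, where
$u=(\eta_{n-1}(x+y))_{|y|\le\rho}$.  Call $u$ \emph{active} if one of its
coordinates is.

Intervals are intervals of integers, and $I^{(r)}$ is the set of sites
within distance $r$ of $I$.  We write $N_\eta(x,r)$ for the number of
active sites of $\eta$ within distance $r$ of $x$, and $\|\cdot\|$ for
total variation distance (the supremum over events).  The positive
constants $c,C$ may change from line to line.  Our conditions are the
following.

\begin{compactenum}[(C1)]
\item {\it If $u$ is not active then $p(S_+\,|\,u)=0$.  If moreover
    $u(0)=0$, then $p(0\,|\,u)=1$.}
\item {\it We have $p(1\,|\,u)>0$ whenever $u$ is active, and
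    $p(0\,|\,u)>0$ whenever $u(0)=0$.}
\item {\it There are constants $a,\gamma\in(0,1]$, and a probability
    measure $\nu$ on $S^{\Z}$ under which some site is active with
    positive probability, such that, for all $\eta$, all $t\ge1$ and all
    finite intervals $I$,}
  \[
    \bigl\|\Pr_\eta(\eta_t|_I\in\cdot)-\nu|_I\bigr\|
    \le C\sum_{x\in I}\exp\bigl(-cN_\eta(x,at)^\gamma\bigr).
  \]
\end{compactenum}

Thus activity does not arise spontaneously, while births and failures to
give birth are both possible.  Condition~(C3) is a quantitative form of
complete convergence.

Call a configuration \emph{finite} if all but finitely many sites are
vacant.  The \emph{front} $r_n$ is the position of the rightmost active
site of $\eta_n$, and $\cS$ is the event that an active site exists at all
times.  For a fixed depth $w\ge0$, the \emph{view} from the front is
$V_n=(\eta_n(r_n+x))_{x\ge-w}$.  A random variable is \emph{light-tailed}
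if it has a finite exponential moment.

\begin{theorem}\label{th:main}
  Suppose that (C1)--(C3) hold, and let $\eta_0$ be finite with at least
  one active site.  Then $\Pr(\cS)>0$, and the following hold under
  $\Pr(\cdot\,|\,\cS)$.
  \begin{compactenum}[(a)]
  \item For each $w$ there are, on an enlarged probability space, random
    times $\tau_0<\tau_1<\dots$ such that the cycles
    \[
      (r_n-r_{\tau_k},\,V_n)_{\tau_k<n\le\tau_{k+1}},\qquad k\ge0,
    \]
    are i.i.d.\ and independent of $(r_n,V_n)_{n\le\tau_0}$.  Their law
    does not depend on $\eta_0$.  Both $\tau_0$ and $\tau_1-\tau_0$ are
    light-tailed.
  \item There are constants $v>0$ and $\sigma>0$, not depending on
    $\eta_0$, such that $r_n/n\to v$ a.s., and such that
    $\{(r_{\lfloor nt\rfloor}-vnt)/(\sigma\sqrt n)\}_{t\ge0}$ converges
    in distribution, in the Skorohod topology, to standard Brownian
    motion.
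  \item There is a law $\tilde\nu$ on $S^{\Z}$, not depending on
    $\eta_0$, such that for each $w$ the law of $V_n$ converges to
    $\tilde\nu|_{[-w,\infty)}$ in total variation, exponentially fast.
  \end{compactenum}
\end{theorem}

The theorem is the combination of Propositions~\ref{pr:wall} and
\ref{pr:break} below.  For the proofs we write
\[
  \eta_n(x)=\xi_{n,x}\bigl((\eta_{n-1}(x+y))_{|y|\le\rho}\bigr),
\]
where the \emph{noise} variables $\xi_{n,x}$ are i.i.d.\ random maps with
$\Pr(\xi(u)=s)=p(s\,|\,u)$.  A map is a \emph{birth mark} if it sends every
active $u$ to $1$.  It is a \emph{blank} if it sends every $u$ with
$u(0)=0$ to $0$.  By (C2) we may choose the law of $\xi$ so that each of
these has probability at least some $\eps>0$; for instance we may take the
values $\xi(u)$ to be independent.  Any such choice will do.  We use
constantly the \emph{light cone} property: $\eta_t(x)$ is determined by the
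initial state and the noise within distance $\rho t$ of $x$.

A \emph{coupling} of a family of initial states assigns to each member a
noise array with the correct product law, all on one probability space.
The resulting processes are called \emph{copies}.  The noise is
\emph{common} on a set if all the arrays coincide there.

\subsection{Walls}
\label{sec:walls}

Let $\kappa,\ell,T$ be positive integers with $\ell\le\rho T\le\kappa\ell$,
and put $M=20\kappa\ell$.  The intervals $[i\ell,(i+1)\ell)$ are called
\emph{blocks}.  Suppose that certain words of length $\ell$ are declared
\emph{good}, in such a way that the word $1\cdots1$ is good and every good
word contains an active state.  We say that $\mathrm B(\kappa,\delta)$
holds if $\ell$, $T$ and the good words can be chosen so that the following
two conditions are satisfied.

\begin{compactenum}[(B1)]
\item {\it If the block $[0,\ell)$ is good at time $0$ then, with
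    probability at least $1-\delta$, the three blocks in $[-\ell,2\ell)$
    are good at time $T$.}
\item {\it Let $\zeta$ be a word on $[0,M/2)$ all of whose blocks are
    good.  Then there is a coupling over $T$ steps, on $[-M/2,M/2)$, of the
    words $\theta\zeta$, where $\theta$ ranges over all words on
    $[-M/2,0)$, with these properties.  The noise is common on $[M/4,M/2)$
    and, with probability at least $1-\delta$, all copies agree on
    $[0,M/4+\kappa\ell)$ at time $T$.}
\end{compactenum}

The light cone of $[0,M/4+\kappa\ell)$ lies inside $[-M/2,M/2)$, so (B2)
concerns only finitely many variables.  It describes a wall at the origin,
which stops whatever lies to its left from influencing its right.

\begin{proposition}\label{pr:wall}
  Under (C1)--(C3) there is a $\kappa$ such that $\mathrm B(\kappa,\delta)$
  holds for every $\delta>0$.
\end{proposition}

We need three lemmas.  Put $\beta=\gamma/6$, and say that $\eta$ is
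\emph{$t$-dense} on $I$ if $N_\eta(x,at)\ge t^{1/3}$ for all $x\in I$.

\begin{lemma}\label{le:dense}
  The following hold for all sufficiently large $t$.
  \begin{compactenum}[(a)]
  \item Under $\nu$, a given interval of $t$ sites contains fewer than
    $\sqrt t$ active sites with probability at most $\exp(-t^{\gamma/5})$.
    In particular $\nu(\text{not $t$-dense on $I$})\le|I|e^{-t^\beta}$.
  \item If $\eta$ is $t$-dense on $I$ then
    $\|\Pr_\eta(\eta_n|_I\in\cdot)-\nu|_I\|\le|I|e^{-t^\beta}$ for all
    $n\ge t$.
  \end{compactenum}
\end{lemma}

\begin{proof}
  Part~(b) is immediate from (C3).  For (a), start the process with all
  sites in state $1$.  By (C3) its law on $I$ at time $n$ is within
  $C|I|\exp(-cn^\gamma)$ of $\nu|_I$.  Hence $\nu$ is shift invariant, and
  a given site is active with some $\nu$-probability $\alpha>0$.  Take
  $n=\lfloor t^{1/4}\rfloor$.  At time $n$, sites more than $2\rho n$ apart
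  are independent, and each is active with probability at least $\alpha/2$.
  An interval of $t$ sites contains at least $ct^{3/4}$ such sites.  By
  Hoeffding's inequality, the probability in (a) is at most
  $Ct\exp(-ct^{\gamma/4})+\exp(-ct^{3/4})$.
\end{proof}

The next lemma allows us to couple any number of copies at once.  It is a
local version of the classical passage from uniform ergodicity to
Doeblin's condition (see \cite[Chapter~16]{MT}).

\begin{lemma}\label{le:doeblin}
  Let $s$ be large.  Let $\{\lambda_\theta\}$ be finitely many initial
  laws, under each of which the configuration is $s$-dense on
  $I^{(\rho s)}$ with probability at least $1-\delta$.  Then
  \[
    \sum_{y\in S^I}\min_\theta\Pr_{\lambda_\theta}(\eta_{2s}|_I=y)
    \ge1-\delta-3|I^{(\rho s)}|e^{-s^\beta}.
  \]
\end{lemma}

\begin{proof}
  Put $I'=I^{(\rho s)}$, and let $K_\theta$ be the law of $\eta_s|_{I'}$.
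  By Lemma~\ref{le:dense}(b),
  $\|K_\theta-\nu|_{I'}\|\le\delta_1:=\delta+|I'|e^{-s^\beta}$.  Let
  $L(z,y)$ be the probability of passing in $s$ steps from $z\in S^{I'}$ to
  $y\in S^I$, and put $g(z,y)=\min\{L(z,y),\nu|_I(y)\}$.  Since
  $0\le g(\cdot,y)\le\nu|_I(y)$, we have, for every $\theta$,
  \[
    \sum_zK_\theta(z)L(z,y)\ge\sum_zK_\theta(z)g(z,y)
    \ge\sum_z\nu|_{I'}(z)g(z,y)-\delta_1\,\nu|_I(y).
  \]
  The right side does not involve $\theta$.  If $z$ is $s$-dense on $I$ then
  $\sum_yg(z,y)\ge1-|I|e^{-s^\beta}$, and such $z$ have $\nu$-probability at
  least $1-|I|e^{-s^\beta}$.  Now sum over $y$.
\end{proof}

\begin{lemma}\label{le:step}
  Let $t\ge s$ be large, and let $I,J$ be finite intervals.  Consider
  finitely many configurations which agree off $J$, each of which is
  $t$-dense on $I^{(2\rho s)}$.  They have a coupling over $t+2s$ steps
  such that
  \begin{compactenum}[(a)]
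  \item the noise is common off $J^{(4\rho t)}$ in the first $t$ steps, and
    off $I^{(2\rho s)}$ in the last $2s$ steps;
  \item at time $t+2s$ the copies agree off
    $J^{(5\rho t+2\rho s)}\cup I^{(4\rho s)}$;
  \item at that time they also agree on $I$, with probability at least
    $1-8|I^{(2\rho s)}|^{1/2}e^{-s^\beta/2}$.
  \end{compactenum}
\end{lemma}

\begin{proof}
  Part~(b) follows from (a) and the light cone property.  Put
  $\Delta=2|I^{(2\rho s)}|e^{-s^\beta}$; we may assume that $\Delta\le1$.
  By Lemma~\ref{le:dense}, each copy fails to be $s$-dense on
  $I^{(\rho s)}$ at time $t$ with probability at most $\Delta$.  We need
  this also conditionally on the noise $\omega$ off $J^{(4\rho t)}$ in the
  first $t$ steps, and for all copies at once.

  Call $x\in I^{(\rho s)}$ \emph{near} if it is within distance $\rho t+as$
  of $J$, and \emph{far} otherwise.  For each copy, the event that density
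  fails at a near site is independent of $\omega$.  The event $B$ that
  density fails at a far site is the same function of the noise for all
  copies.  With probability at least $1-\sqrt\Delta$ we have
  $\Pr(B\,|\,\omega)\le\sqrt\Delta$.  For such $\omega$, every copy is
  $s$-dense on $I^{(\rho s)}$ at time $t$ with conditional probability at
  least $1-\Delta-\sqrt\Delta$.

  Now sample $\omega$, together with the noise off $I^{(2\rho s)}$ in the
  last $2s$ steps, and use these for all copies.  The latter noise does not
  affect $\eta_{t+2s}|_I$.  For $\omega$ as above, Lemma~\ref{le:doeblin}
  allows us to sample the words $\eta_{t+2s}|_I$ of the various copies,
  from their conditional laws, so that they all coincide with probability
  at least $1-\frac52\Delta-\sqrt\Delta$.  For other $\omega$ sample them
  independently.  Finally draw the remaining noise of each copy from its
  conditional law given $\omega$ and the word of that copy.  The total
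  probability of failure is at most $5\sqrt\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:wall}]
  Put $\kappa=2\rho\lceil4/a\rceil$.  Let $m$ be a large integer, and define
  \[
    s=\lceil m^{3/\beta}\rceil,\qquad t_2=s^3,\qquad
    \ell=\lceil\exp(m^{5/2})\rceil,\qquad t_1=\lceil4/a\rceil\ell,
  \]
  \[
    T_1=t_1+2s,\qquad T_2=T_1+t_2+2m,\qquad T=T_2+3m.
  \]
  Then $\rho t_1=\kappa\ell/2$ and $T-t_1$ is bounded by a power of $m$, so
  that $\ell\le\rho T\le\kappa\ell$.  A block is good if it contains at
  least $\sqrt\ell$ active sites.  ``With high probability'' will mean with
  probability tending to $1$ as $m\to\infty$, uniformly in the initial data.

  Since $at_1\ge4\ell$, a configuration is $t_1$-dense on any good block and
  on the three blocks to either side of it.  Hence (B1) follows from
  Lemma~\ref{le:dense}.

  For (B2), extend the words $\theta\zeta$ by zeros.  We couple them on all
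  of $\Z$, and at the end restrict the noise to $[-M/2,M/2)$.  Each of them
  is $t_1$-dense on $[-3\ell,M/2)$.  Fix one copy as a \emph{reference}.  By
  Lemma~\ref{le:dense}(b),
  \begin{equation}\label{eq:ref}
    \text{at each time $n\ge t_1$ its law on $[-3\ell,M/2)$ is within $o(1)$
      of $\nu$.}
  \end{equation}

  \emph{The future noise.}  For an integer $z$ put $J=(z,z+4\rho s]$ and
  $I_2=J^{(6\rho t_2)}$.  Let $J_-$ and $J_+$ be the two intervals, each of
  length $4\rho m$, which make up $I_2^{(4\rho m)}\setminus I_2$.  Say that
  $z$ is \emph{marked} if all the noise on $J_-^{(4\rho m)}\cup
  J_+^{(4\rho m)}$ in the last $3m$ steps consists of birth marks.  This has
  probability at least $\eps^{72\rho m^2}$, independently for values of $z$
  spaced $30\rho t_2$ apart.  We first sample the noise for the last $3m$
  steps, which will be common to all copies.  By the choice of $\ell$, with
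  high probability there is a marked $z$ in
  $[3\kappa\ell,3\kappa\ell+\ell)$.  We take the least one and condition on
  this noise.  The conditioning does not affect the law of any copy up to
  time $T_2$.  If at any stage of the construction a required event fails,
  we use common noise for the steps not yet sampled.

  \emph{The long interval.}  Apply Lemma~\ref{le:step} with times $t_1$ and
  $s$, with $I=[-\ell,z]$, and with $[-M/2,0)$ as the interval off which the
  copies agree.  The error in part~(c) is at most
  $C\exp((m^{5/2}-m^3)/2)$.  Since $5\rho t_1+2\rho s\le z$, with high
  probability the copies agree at time $T_1$ on $[-\ell,\infty)\setminus J$.

  \emph{The junction.}  Replace each copy, at time $T_1$ and to the left of
  $-\ell$, by the reference copy.  Whatever noise is then used, this does
  not alter it on $[-\ell/2,\infty)$ up to time $T$, because
  $\rho(T-T_1)<\ell/2$.  The modified copies agree off $J$.  By
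  \eqref{eq:ref} and Lemma~\ref{le:dense}(a), with high probability the
  reference copy has at time $T_1$ at least $\sqrt{at_2}$ active sites
  within distance $at_2$ of each point of $I_2^{(2\rho m)}$.  Since
  $\sqrt{at_2}-|J|\ge s=t_2^{1/3}$, \emph{all} the copies are then
  $t_2$-dense on this interval.  Apply Lemma~\ref{le:step} again, with times
  $t_2$ and $m$ and intervals $I_2$ and $J$.  The length of $I_2$ is bounded
  by a power of $m$, so the error tends to $0$.  As
  $J^{(5\rho t_2+2\rho m)}\subseteq I_2$, with high probability the modified
  copies agree at time $T_2$ off $J_-\cup J_+$.

  \emph{The two short junctions.}  By \eqref{eq:ref} and
  Lemma~\ref{le:dense}(a), with high probability the reference copy has at
  time $T_2$ active sites $x_-$ and $x_+$ on either side of $J_-$, within
  distance $m$ of it.  These sites are active in every copy.  Since $z$ is
  marked, after $3m$ further steps every copy equals $1$ within distance
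  $3\rho m$ of $x_-$ and of $x_+$.  Since
  $x_+-x_-\le(4\rho+2)m\le6\rho m$, this covers $J_-^{(3\rho m)}$.  The same
  argument applies to $J_+$.  Elsewhere the modified copies agree by the
  light cone property.

  Thus with high probability the original copies agree on $[0,\infty)$ at
  time $T$.  The noise is common to the right of
  $(3\kappa+2)\ell<M/4$.  This proves (B2).
\end{proof}

\subsection{Break times}
\label{sec:break}

\begin{proposition}\label{pr:break}
  For each $\kappa$ there is a $\delta_0(\kappa)>0$ such that (C1), (C2) and
  $\mathrm B(\kappa,\delta_0(\kappa))$ together imply the conclusions of
  Theorem~\ref{th:main}.
\end{proposition}

The proof occupies this subsection.  We first use (B2) to build a single
coupling of all initial states, with walls everywhere.  We then compare
with oriented percolation, define the break times, and estimate their
tails.  Write $\delta$ for $\delta_0(\kappa)$, which is chosen below.

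\paragraph{The coupling.}

Divide time into \emph{rounds} of $T$ steps, and space into \emph{boxes}
$[jM-M/2,\,jM+M/2)$, $j\in\Z$.  To each round and box attach an independent
\emph{box variable}, which specifies a noise array on the box for every word
$\theta\zeta$ on it.  With probability $\delta$ the box is \emph{plain}, and
one array with the product law serves for all words.  Otherwise, for each
$\zeta$ whose blocks are all good we use the arrays of (B2), and for each
other $\zeta$ we use a single array.  In each round, a process uses in each
box the array indexed by its own content of that box at the start of the
round.  Whatever the current state, the resulting noise has the product law.
So every process driven by the box variables has the correct distribution.

Say that \emph{wall $j$ holds} for a process in a given round if the blocks
in the right half of box $j$ are good, the box is not plain, and the event
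in (B2) occurs.  Two processes which agree on $[jM,\infty)$ at the start of
a round use the same noise on $[jM+M/4,\infty)$.  We therefore have:
\begin{itemize}
\item[(W)] {\it If wall $j$ holds, then any process which agrees with the
    given one on $[jM,\infty)$ at the start of the round does so also at the
    end.  It agrees with it on $[(j+1)M,\infty)$ throughout the round.}
\end{itemize}

\paragraph{Comparison with oriented percolation.}

An \emph{epoch} consists of $20\kappa$ rounds, and so has length
$T_*=20\kappa T$.  Note that $\rho T_*\ge M$.  We call time $nT_*$
\emph{level} $n$; epoch $n+1$ lies between levels $n$ and $n+1$.  \emph{Cell}
$j$ is the interval $[jM,(j+1)M)$, and it is \emph{full} if all its blocks
are good.

Consider the process started from $\eta_0$.  Declare $(j,n)$ \emph{open} if
cell $j$ is not full at level $n$.  Declare it open also if the cell is full
and, for each $1\le i\le20\kappa$, wall $j$ holds in the $i$th round of epoch
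$n+1$ and all blocks in $[jM,(j+1)M+i\ell)$ are good at the end of that
round.  In the latter case cells $j$ and $j+1$ are full at level $n+1$.

Given the past up to level $n$, the point $(j,n)$ is open with probability
$1-O(\kappa^2\delta)$, by (B1) and (B2).  Its state is then determined by the
box variables of epoch $n+1$ whose indices are within $20\kappa+3$ of $j$.
By the theorem of Liggett, Schonmann and Stacey~\cite{LSS}, a field on $\Z$
with a given finite range of dependence, and with marginals close enough to
$1$, dominates the product measure of density $0.99$.  Choose
$\delta_0(\kappa)$ accordingly.  Since $0.99=1-0.1^2$, we may then construct
oriented percolation with parameter $0.9$, having bonds from $(j,n)$ to
$(j,n+1)$ and $(j+1,n+1)$, such that a bond out of $(j,n)$ is present only if
$(j,n)$ is open.  The bonds out of level $n$ are independent of everything up
to level $n$.

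We use the following standard facts (Durrett~\cite[Sections 10--12]{Dur}).
Let $h$ be the first level not reached by the cluster of $(0,0)$, and let
$j_n$ be the rightmost point of this cluster at level $n$.  Then
$\Pr(h=\infty)>0$, and
\begin{equation}\label{eq:op}
  \Pr(n\le h<\infty)\le Ce^{-cn},\qquad
  \Pr(h=\infty,\ j_n\le n/2)\le Ce^{-cn}.
\end{equation}

Put $k=\lceil w/M\rceil+2$.  For the cluster of $k+1$ consecutive points at
level $0$, let $D$ be the first level at which it is empty or has diameter
less than $k$.  We claim that
\begin{equation}\label{eq:D}
  \Pr(n\le D<\infty)\le Ce^{-cn},\qquad\Pr(D=\infty)>0.
\end{equation}
Indeed a cluster of diameter less than $k$ dies at the next step with
probability at least $10^{-2k}$.  So by \eqref{eq:op} the probability that
the cluster is non-empty at level $n$, with diameter less than $k$, is
exponentially small in $n$.  This gives the first claim.  It also shows that,
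for large $n_0$, with positive probability the diameter is at least $k$ at
all levels $n\ge n_0$.  This event is increasing.  By Harris's inequality we
may intersect it with the event that all relevant bonds below level $n_0$ are
present, which gives the second claim.

We shall twice use a \emph{restart argument}.  Suppose that trials are made at
stopping times, each begun after the previous one has been seen to fail.
Suppose that, given the past, each succeeds with probability at least $c$, and
fails after $n$ or more epochs with probability at most $Ce^{-cn}$.  Then the
total duration of the failed trials is light-tailed.  This holds because, for
small $\lambda>0$, the conditional expectation of
$e^{\lambda\cdot\text{duration}}$ on the event of failure is at most $1-c/2$.

For the first use, a trial asks that the cell containing the front receive
only birth marks for one epoch, which makes it full, and that its cluster then
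be infinite.  Success implies $\cS$, so $\Pr(\cS)>0$.  On $\cS$, the first
successful trial begins at a light-tailed level $n_1$.  By (C1) it begins at
a position to the right of $-C-\rho T_*n_1$.  Each cell in its cluster
contains an active site.  Treating separately the cases where $n_1$ is or is
not a small fraction of $n$, we obtain from \eqref{eq:op}
\begin{equation}\label{eq:linear}
  \Pr(\cS,\ r_{nT_*}\le nM/4)\le Ce^{-cn}.
\end{equation}

\paragraph{Definition of the break times.}

Index the box variables of epoch $n+1$ relative to the cell which contains the
front at level $n$ (after extinction the indexing is immaterial).  The shift
is determined by the past, so the re-indexed arrays $\Xi_1,\Xi_2,\dots$ are
i.i.d.  Let $X_n$ be the configuration at level $n$, translated so that this
cell becomes $[0,M)$.  Then $X_{n+1}$ is a fixed function of $X_n$ and
$\Xi_{n+1}$.  So is the \emph{output} of epoch $n+1$, by which we mean the
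list of the pairs $(r_i,V_i)$ during the epoch, with $r_i$ measured from the
current origin.

Let $\cC$ be the set of finite configurations which equal $1$ on $[-w,0]$ and
$0$ on $(0,\infty)$.  Let $\eta^\circ\in\cC$ be the one which vanishes to the
left of $-w$.  Whether $X_{n+1}\in\cC$ can be read from the output of epoch
$n+1$.  For $n<n'$, let $E_{n,n'}$ be the event that the recursions started at
level $n$ from \emph{all} members of $\cC$ survive, and have the same outputs,
in epochs $n+1,\dots,n'$.  It depends only on $\Xi_{n+1},\dots,\Xi_{n'}$.
Define
\[
  H_n=\{X_n\in\cC\},\qquad F_n=\bigcap_{n'>n}E_{n,n'},\qquad
  A_n=H_n\cap F_n.
\]
The \emph{break levels} are the $n$ for which $A_n$ occurs, and the $\tau_k$
are the corresponding times.

We give a sufficient condition for $F_n$, taking $n=0$ and $X_0\in\cC$.
Suppose that, during the first $k+1$ epochs, every box within distance
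$\rho(k+1)T_*+w+M$ of the origin is plain and contains only birth marks.  This
has positive probability.  At each step $i$ of this period, every copy started
from $\cC$ equals $1$ on $[-w-\rho i,\rho i]$ and is vacant further right.  So
the outputs agree.  At level $k+1$ the copies agree on $[0,\infty)$, and the
cells $0,\dots,k$ are full.

Suppose next that the cluster of these $k+1$ cells has $D=\infty$.  By (W) and
induction, whenever $(j,i)$ lies in the cluster, cell $j$ is full at level $i$
and all copies agree on $[jM,\infty)$.  Let $j'$ and $j''$ be the leftmost and
rightmost points of the cluster at level $i$ which have an outgoing bond.  Then
$j''-j'\ge k-1$.  Throughout epoch $i+1$ the copies agree on
$[(j'+1)M,\infty)$, by (W).  At the end of each round of that epoch the last
block of cell $j''$ contains an active site.  By (C1) the front is therefore
at or to the right of $j''M$ throughout the epoch.  Since
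$j''M-w\ge(j'+1)M$, the outputs agree.  Hence $F_0$ occurs.  In particular
$\Pr(F_0)>0$.

\paragraph{The tail of the first break time.}

We show that, for every finite initial state,
\begin{equation}\label{eq:tail}
  \Pr(\cS\text{ occurs, but none of }A_1,\dots,A_n)\le Ce^{-cn}.
\end{equation}
Let $R_n$ be the maximum of the positions of the front up to level $n$ and of
the initially non-vacant sites.  At level $n$ all sites beyond $R_n+\rho$ are
vacant.  Call level $n$ \emph{promising} if $r_{nT_*}\ge R_n-\rho T_*$.  The
front advances by at most $\rho$ in a step.  So $R_{n+1}-R_n\le\rho T_*$, and
this difference is zero unless $n$ is promising.  By \eqref{eq:linear}, on
$\cS$ at least $cn-C$ of the first $n$ levels are promising, except with
exponentially small probability.

From a promising level $n$ we make a trial in three parts.  Fix $b$ with
$b\rho T_*\ge\rho T_*+\rho+M+w$, and let $x$ be the first multiple of $M$
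beyond $R_n+\rho$.  The first part asks that, for $b$ epochs, the process
receive birth marks on $[r_{nT_*}-w,x]$ and blanks on $(x,x+\rho]$.  This has
probability bounded away from $0$, and it implies $H_{n+b}$.  The second and
third parts are the two parts of the above sufficient condition for $F_{n+b}$.
After a failure we begin again at the next promising level.  By \eqref{eq:D}
the restart argument applies.  If none of $A_1,\dots,A_{n+b}$ occurs, then
every promising level before $n$ lies within a failed trial.  This proves
\eqref{eq:tail}.

\paragraph{Independence of the cycles.}

Here we follow Foss and Zachary~\cite{FZ}, giving the argument because we must
allow for extinction.  For $n<n'$ we have
\begin{equation}\label{eq:mono}
  A_n\cap A_{n'}=H_n\cap E_{n,n'}\cap A_{n'}.
\end{equation}
Indeed, on the right-hand event all copies started from $\cC$ at level $n$ have
the same outputs as the actual process up to level $n'$.  So they all lie in
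$\cC$ at level $n'$, and $F_{n'}$ ensures that their outputs agree thereafter.
The reverse inclusion is clear.

For a list $o$ of $n'-n$ outputs, let $\Gamma_{n,n'}(o)$ be the following
event: $E_{n,n'}$ occurs; the recursion started from $\eta^\circ$ at level $n$
has outputs $o$ and lies in $\cC$ at level $n'$; and there is no
$i\in(n,n')$ such that this recursion lies in $\cC$ at level $i$ and $E_{i,n'}$
occurs.  This event depends only on $\Xi_{n+1},\dots,\Xi_{n'}$, and its
probability $Q(o)$ does not depend on $n$.  Put
$H'_n=H_n\setminus\bigcup_{i<n}(H_i\cap E_{i,n})$.  By \eqref{eq:mono}, the
event that the first break levels are $n_0<\dots<n_k$, with outputs
$o_1,\dots,o_k$ between them, is
\begin{equation}\label{eq:product}
  H'_{n_0}\cap\Gamma_{n_0,n_1}(o_1)\cap\dots\cap
  \Gamma_{n_{k-1},n_k}(o_k)\cap F_{n_k}.
\end{equation}
The events in \eqref{eq:product} depend on disjoint sets of the $\Xi_i$, and so
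are independent.

Apply this with $X_0=\eta^\circ$, $n_0=0$ and $k=1$.  We find that $Q(o)$ is
the conditional probability, given $F_0$, that the first cycle has outputs $o$.
Since $F_0\subseteq\cS$ for this initial state, \eqref{eq:tail} shows that $Q$
is a probability distribution under which the length is light-tailed.  For a
general initial state, \eqref{eq:tail} shows that $\cS=\{\tau_0<\infty\}$ a.s.,
and that $\tau_0$ is light-tailed on $\cS$.  Part~(a) of Theorem~\ref{th:main}
now follows from \eqref{eq:product}.

\paragraph{The limit theorems.}

Let $x$ be $0$ or $M$.  Suppose that in the first epoch the boxes near the
origin are plain, with birth marks on $[-w,x]$ and blanks on $(x,x+\rho]$.  Then
all copies from $\cC$ have the same output, and they end in $\cC$ with the front
displaced by $x$.  Hence $Q$ gives positive probability to cycles of one epoch
with each of the displacements $0$ and $M$.

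A cycle has the outputs of the recursion from $\eta^\circ$.  So within it the
front moves by at most $w+\rho(\tau_{k+1}-\tau_k)$.  Part~(b) therefore follows
from the usual limit theorems for processes with regenerative increments (see
\cite{Asm}), with
\[
  v=\frac{\E(r_{\tau_1}-r_{\tau_0})}{\E(\tau_1-\tau_0)},\qquad
  \sigma^2=\frac{\E\bigl(r_{\tau_1}-r_{\tau_0}-v(\tau_1-\tau_0)\bigr)^2}
  {\E(\tau_1-\tau_0)}.
\]
We have $v>0$ by \eqref{eq:linear}.  We have $\sigma>0$ because two cycles of
equal length have different displacements.

The cycle length, counted in epochs, is aperiodic, and both it and the delay are
light-tailed.  By the renewal theorem with geometric rate (see
\cite[Chapter~10]{Tho}), for each $i\ge0$ the law of $V_{nT_*+i}$ converges
exponentially fast to a limit $\tilde\nu_i$ which does not depend on $\eta_0$.
Conditioning on the finitely many possible values of $\eta_1$ shows that
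$\tilde\nu_{i+1}=\tilde\nu_i$.  The limits for different $w$ are consistent.
This proves part~(c), and completes the proofs of Proposition~\ref{pr:break} and
Theorem~\ref{th:main}.\qed

The conditions (B1) and (B2) involve only finitely many noise variables.  This
has the following consequence.

\begin{corollary}\label{co:stable}
  Suppose that $p$ satisfies (C1)--(C3).  Then the conclusions of
  Theorem~\ref{th:main} hold for every $p'$, with the same $S$ and $\rho$, which
  satisfies (C1) and is sufficiently close to $p$.
\end{corollary}

\begin{proof}
  Condition~(C2) holds for $p'$ near $p$.  Take the values $\xi(u)$ to be
  independent, and let $\pi,\pi'$ be the laws of $\xi$ for $p,p'$.  Given
  $\lambda>0$, for $p'$ close to $p$ we may write
  $\pi'=(1-\lambda)\pi+\lambda\pi''$ with $\pi''$ a probability law.  In any
  coupling for $p$, replace each noise variable with probability $\lambda$, in
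  all copies at once, by a common variable of law $\pi''$.  This gives a
  coupling for $p'$, and increases the probabilities of failure in (B1) and (B2)
  by at most $\lambda MT$.  Now apply Propositions~\ref{pr:wall} and
  \ref{pr:break}.
\end{proof}

\section{The asymptotic behaviour of some non-monotone models}
\label{sec:models}

\subsection{Branching annihilating random walk}

In this model each particle has a Poisson number of children, with mean $\mu$.
The children are placed independently and uniformly within distance $\rho$ of
their parent, and those which share a site are destroyed.  Thus $S=\{0,1\}$ and,
for i.i.d.\ uniform variables $U_{n,x}$, we have $\eta_{n+1}(x)=1$ if and only if
$U_{n+1,x}\le\varphi(d_n(x))$, where
\[
  \varphi(d)=\mu de^{-\mu d},\qquad
  d_n(x)=\frac1{2\rho+1}\sum_{|y-x|\le\rho}\eta_n(y).
\]
The system is not monotone.  For $1<\mu<e^2$ and large $\rho$, survival and
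complete convergence were proved by Birkner, Callegaro, \v{C}ern\'y, Gantert and
Oswald~\cite{BCCGO}.  In this regime the next result proves the conjecture of
\cite{BCC} and answers the question about the tip.  We verify (B1) and (B2)
directly.  The two ingredients, spreading of a small density and contraction near
the fixed point of $\varphi$, are those of \cite{BCCGO}.

\begin{theorem}\label{th:barw}
  Let $1<\mu<e^2$.  For all sufficiently large $\rho$, the conclusions of
  Theorem~\ref{th:main} hold for branching annihilating random walk.
\end{theorem}

\begin{proof}
  Conditions (C1) and (C2) are clear, and the variables $U_{n,x}$ provide birth
  marks and blanks.  We find a $\kappa$, depending only on $\mu$, for which
  $\mathrm B(\kappa,\delta)$ holds with $\delta\to0$ as $\rho\to\infty$.  Only
  polynomially many (in $\rho$) space-time points will be relevant.  By
  Hoeffding's inequality we may therefore assume, at the cost of a probability
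  tending to $0$, that at each of them each local density considered is within
  $\rho^{-1/4}$ of its conditional mean given the previous time.

  \emph{Spreading.}  Choose $\mu'\in(1,\mu)$ and $c_0>0$ such that
  $\varphi(d)\ge\psi(d):=\min(\mu'd,c_0)$ on $[0,1]$.  Let $W_n$ be the random
  walk with steps uniform on $[-\rho,\rho]$.  As $\rho\to\infty$, $W_n/\rho$
  converges in law to a sum of $n$ uniform variables on $[-1,1]$.  For large $n$
  the density of this sum is at least $c/\sqrt n$ on $[-2,2]$.  So we may fix
  $n_0$ such that, for large $\rho$,
  \[
    (\mu')^{n_0}\,\Pr(x+W_{n_0}\in I)\ge2
    \qquad\text{whenever $|I|\ge\rho$ and $x\in I^{(\rho)}$.}
  \]
  Put $c_1=c_0(\mu')^{-n_0}$.  Consider any process whose conditional occupation
  probabilities are at least $\psi(d_n(x))$, and suppose that $d_0\ge c_1$ on
  $I$.  By induction, for $n\le n_0$,
  \[
    d_n(x)\ge c_1(\mu')^n\,\Pr(x+W_n\in I)-\rho^{-1/4}\sum_{i<n}(\mu')^i.
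  \]
  Hence $d_{n_0}\ge c_1$ on $I^{(\rho)}$.

  Take $k=\lceil(\log\rho)^2\rceil$, $\ell=k\rho$, $T=3kn_0$ and $\kappa=3n_0$.
  Call a block good if $d\ge c_1$ at every site whose $\rho$-neighbourhood lies
  in the block.  Starting from a good block, for each $i$ with $k+1\le i\le3k$ we
  have $d_{in_0}\ge c_1$ on that block and its two neighbours.  This gives (B1).

  \emph{Contraction.}  For (B2) we use common noise.  Define processes
  $\eta^-\le\eta^+$, with local densities $d^-\le d^+$, as follows.  Initially
  both equal $\zeta$ on $[0,M/2)$, while elsewhere $\eta^-=0$ and $\eta^+=1$.
  They are updated using, respectively, the minimum and the maximum of $\varphi$
  on $[d_n^-(x),d_n^+(x)]$.  Every copy lies between them.  The spreading
  argument applies to $\eta^-$.  So, with $k'=n_0\lfloor k/n_0\rfloor$, we have
  $d^-\ge c_1$ on $[-\ell,M/2)$ at time $T-k'$.

  The map $\varphi$ is conjugate to the Ricker map $x\mapsto\mu xe^{-x}$.  For
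  $1<\mu<e^2$ its fixed point $d_*=\mu^{-1}\log\mu$ attracts every point of
  $(0,1]$ (see \cite{FGV}), and $|\varphi'(d_*)|=|1-\log\mu|<1$.  Choose a closed
  interval $A_*$, centred at $d_*$, on which $|\varphi'|\le\lambda<1$.  By
  compactness there is an $n_1$ such that the $n_1$th iterate of $\varphi$ maps
  $[c_1,1]$ into the interior of $A_*$.  If $d^-$ and $d^+$ lie in an interval $A$
  throughout some region, then one step later they lie within $\rho^{-1/4}$ of
  $\varphi(A)$, throughout the region reduced by $\rho$ at each end.  Hence, for
  large $\rho$, they lie in $A_*$ from time $T-k'+n_1$ onwards, throughout the
  light cone of $[0,M/2-\ell)\times\{T\}$.

  While this is so, the conditional probability that $\eta^-$ and $\eta^+$ differ
  at $x$ at the next step is at most $\lambda(d^+(x)-d^-(x))$.  This is $\lambda$
  times the fraction of the neighbours of $x$ at which they now differ.  By
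  induction, the probability that the densities stay in $A_*$ and that
  $\eta^-_T(x)\ne\eta^+_T(x)$ is at most $\lambda^{k'-n_1}$.  Since
  $M\lambda^{k'-n_1}\to0$, (B2) follows.  Now apply Proposition~\ref{pr:break}.
\end{proof}

\subsection{Contact processes with immunisation}

Let $S=\{0,1,2\}$, where $0$ means never infected, $1$ means infected and $2$
means healthy but previously infected.  Only $1$ is active.  Suppose that there is
an infected site within distance $\rho$ of $x$.  Then $x$ is infected at the next
step with probability $q'$ if it is in state $0$, and with probability $q\le q'$
otherwise.  A site which is not so infected remains in state $0$ if it was there,
and otherwise takes state $2$.  The case $q'=q$ is oriented site percolation, whose
critical value we denote by $q_c(\rho)$.  For $q'>q$ the system is not monotone.
The treatment of immunisation in \cite{FZ} relies on nearest-neighbour infection,
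and that of \cite{Tzi} on the opposite inequality between the parameters.

\begin{corollary}\label{co:immune}
  For every $\rho\ge1$, and whenever $q_c(\rho)<q\le q'<1$, the conclusions of
  Theorem~\ref{th:main} hold.
\end{corollary}

\begin{proof}
  Only (C3) needs proof.  Drive all processes by the same uniform variables.  Let
  $\zeta^A$ be oriented percolation with parameter $q$ started from the set $A$, let
  $h^A$ be its extinction time, and let $\bar\zeta$ be the stationary version started
  from $\Z$ at time $-\infty$.  We use the standard supercritical estimates (see
  \cite{DG,BG}, and \cite{HS} for site percolation of general range): for some
  $a_1\in(0,1]$,
  \begin{gather*}
    \Pr(h^A<\infty)\le Ce^{-c|A|},\qquad\Pr(n\le h^A<\infty)\le Ce^{-cn},\\
    \Pr\bigl(h^{\{0\}}=\infty,\ \zeta_n^{\{0\}}(y)\ne\zeta_n^{\Z}(y)\bigr)\le Ce^{-cn}
    \quad\text{for }|y|\le a_1n.
  \end{gather*}
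  By additivity and duality these give
  \begin{equation}\label{eq:cp}
    \Pr\bigl(\zeta_n^A(y)\ne\bar\zeta_n(y)\bigr)
    \le C\exp\bigl(-c\,|A\cap[y-a_1n,y+a_1n]|\bigr).
  \end{equation}

  Let $A$ be the infected set of $\eta_0$.  The infected set of $\eta_n$ contains
  $\zeta_n^A$.  Put $a=a_1/4$, $N=N_{\eta_0}(x,at)$ and $s=\lfloor N/(3\rho)\rfloor$.
  We may suppose that $N$ is large, so that $\rho s\le at$ and $2s\le t/2$.  The
  following three events each fail with probability at most $C\exp(-c\sqrt N)$.

  First, $\zeta^A=\bar\zeta$ on $[x-\rho s,x+\rho s]\times[t-2s,t]$, by \eqref{eq:cp}.
  Second, each site of $[x-\rho s,x+\rho s]$ is infected in $\bar\zeta$ at some time in
  $[t-2s,t-s]$.  To see this, compare $\bar\zeta$ by \eqref{eq:cp} with processes
  restarted from $\Z$ every $\lfloor\sqrt s\rfloor$ steps, which gives of order
  $\sqrt s$ independent attempts.  Third, the process restarted from $\Z$ at time $t-s$
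  agrees with $\bar\zeta$ at $(x,t)$.

  On the first two events no site of $[x-\rho s,x+\rho s]$ is in state $0$ after time
  $t-s$.  So the infection at $(x,t)$ lies between $\zeta^A$ and the restarted process.
  On all three events, therefore, $\eta_t(x)$ equals $1$ if $\bar\zeta_t(x)=1$, and
  equals $2$ otherwise.  Summing over $x\in I$ gives (C3) with $\gamma=1/2$.
\end{proof}

By Corollary~\ref{co:stable} the same conclusions hold after any sufficiently small
change in the transition probabilities which respects (C1).

\subsection{Ergodic automata invading empty space}

In the last two models it was possible to use common noise.  We now describe a class
in which this need not be so.  Let $p_+$ be a transition rule of range $\rho$ on the
alphabet $S_+$, with $p_+(1\,|\,u)>0$ for all $u$.  Suppose that, for some law $\nu$ and
some $\gamma\in(0,1]$, the corresponding process satisfies
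\begin{equation}\label{eq:erg}
  \bigl\|\Pr_\eta(\eta_t|_I\in\cdot)-\nu|_I\bigr\|\le C|I|\exp(-ct^\gamma)
  \qquad\text{for all $\eta$, $t$ and $I$.}
\end{equation}
(A bound with a higher power of $|I|$ is equivalent, as is seen by taking roots.)  Let
$S=S_+\cup\{0\}$.  Let $p$ agree with $p_+$ on neighbourhoods which contain no vacant
site.  Elsewhere $p$ is arbitrary, subject to (C1), (C2) and the requirement that active
sites stay active.  In particular the advance of the front may depend in any way on the
states just behind it.

\begin{corollary}\label{co:invade}
  For every such $p$ the conclusions of Theorem~\ref{th:main} hold.
\end{corollary}

\begin{proof}
  We verify (C3) with $a=\eps/8$.  We may suppose that $N_\eta(x,at)\ge1$ for all
  $x\in I$, as otherwise the bound is trivial.  Each site of $I^{(at)}$ is then within
  $2at$ of an active site.  The active set approaches it with probability at least $\eps$
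  at each step.  So all of $I^{(at)}$ is active by time $t/2$, except with probability
  $C(|I|+t)e^{-ct}$.  In that case the last $\lfloor at/\rho\rfloor$ steps in the light
  cone of $I$ follow the rule $p_+$.  Now use \eqref{eq:erg} and the bound
  $N_\eta(x,at)\le2at+1$.
\end{proof}

Estimates of the form \eqref{eq:erg} have been proved by entropy methods for reversible
cellular automata subject to arbitrarily weak positive additive noise; see
\cite{MST,Taa}.  For such systems, as in Example~\ref{ex:1}(a), a discrepancy is never
removed by common noise.

\section{Relation to Harris ergodicity}
\label{sec:harris}

A uniformly ergodic Markov chain satisfies Doeblin's condition.  It therefore regenerates,
by the splitting construction of Athreya and Ney~\cite{AN} and Nummelin~\cite{Num}, and it
can be sampled by coupling from the past \cite{PW,FT}.  An infinite particle system is
typically not Harris ergodic, since it forgets its initial state only locally, as in
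\eqref{eq:erg}.  It is natural to ask whether a local form of these conclusions survives.
For monotone systems, coupling from the past is available (van den Berg and
Steif~\cite{BS}), and stability under perturbation has been proved for ferromagnetic
Glauber dynamics by Crawford and De Roeck~\cite{CD}.  Without monotonicity, the results known
to us require strong noise or special structure (see \cite{MST}).  In one dimension our
construction gives a general answer.

\begin{theorem}\label{th:cftp}
  Let $p_+$ be a finite-range rule on $\Z$, with a finite alphabet, such that
  $p_+(1\,|\,u)>0$ for all $u$ and \eqref{eq:erg} holds for some $\gamma>0$.
  \begin{compactenum}[(a)]
  \item For some $T$, the $T$-step dynamics can be realised by finite-range random maps,
    independent over time and built from independent local variables, with the following
    property.  The composition of $n$ successive maps is constant at a given site with
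    probability at least $1-Ce^{-cn}$.  Hence $\nu$ can be sampled exactly by coupling from
    the past, with light-tailed depth, and \eqref{eq:erg} holds with $\gamma=1$.
  \item The same conclusions hold, with its own invariant measure, for every rule with the
    same alphabet and range which is sufficiently close to $p_+$.
  \end{compactenum}
\end{theorem}

\begin{proof}
  All states are now active, so every configuration is dense and a birth mark always produces
  a $1$.  By Lemma~\ref{le:doeblin}, for any $I$ and large $s$, \emph{all} words on
  $I^{(2\rho s)}$ can be coupled over $2s$ steps so that they agree on $I$ with probability at
  least $1-3|I^{(\rho s)}|e^{-s^\beta}$.  Using common noise off $I^{(2\rho s)}$, we call this
  operation \emph{clearing $I$}.  Its \emph{junctions} are the two components of
  $I^{(4\rho s)}\setminus I$.  If it succeeds, the result is constant on $I$, and off
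  $I^{(4\rho s)}$ it is computed from the common noise in the usual way.

  Take $m$ large, $s=\lceil m^{3/\beta}\rceil$, $M=20\lceil\exp(m^2)\rceil$ and $T=2s+2m+1$.
  In the box $[0,M)$ we clear an interval $[z_1,z_2]$ in $2s$ steps.  We then clear each of its
  two junctions in $2m$ steps.  This leaves four junctions of length $4\rho m$, and we want the
  noise of the last step to consist of birth marks on their $\rho$-neighbourhoods.  As before,
  we sample this noise first.  At each end the required pattern has probability at least
  $\eps^{Cm}$.  So with high probability we can choose suitable $z_1\in[M/20,M/10]$ and
  $z_2\in[9M/10,19M/20]$.  The three clearings also succeed with high probability.  Call the box
  \emph{successful} if all of this happens.  All other noise is common.

  In a successful box the result is constant on $[M/5,4M/5]$.  At any other site of the box it
  depends only on the initial values within distance $\rho T$.  In any box, successful or not,
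  the result depends only on the initial values within distance $\rho T$ of the box.  Tile $\Z$
  with independent boxes, shifting the tiling by $M/2$ in alternate rounds, and trace the
  dependence of a given site backwards in time.  From each box it can pass to at most two boxes
  of the previous round.  It cannot pass through successful boxes in two consecutive rounds,
  because a site within $M/5+\rho T$ of the end of a box lies in the constant part of a box of
  the previous round.  Let $\delta$ be the probability that a box is not successful.  The
  dependence extends through $n$ rounds with probability at most
  $2^n(2\delta)^{\lfloor n/2\rfloor}$, which is exponentially small once $\delta<1/8$.  This
  proves (a).

  For (b), replace noise variables with a small probability $\lambda$, as in the proof of
  Corollary~\ref{co:stable}.  Declare a box unsuccessful if it contains a replaced variable.
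  This increases $\delta$ by at most $\lambda MT$.
\end{proof}

\section{Comments}
\label{sec:comments}

First, Theorems~\ref{th:main} and \ref{th:cftp} both turn a stretched exponential hypothesis
into an exponential conclusion.  The hypothesis is used at only finitely many scales, to obtain
the walls, and the rates then come from percolation.

Second, the dimension is essential to the method.  A junction is the boundary of an interval, so
its size does not grow with that of the interval.  In higher dimensions it would be a shell, which
could not be erased by a local pattern.  We obtain nothing about the shape of non-monotone systems
on $\Z^d$ for $d\ge2$.

Third, we have used exact light cones.  We expect a version of the theory in continuous time, where
these hold only with high probability, but we have not proved one.  In particular the models of
\cite{Blo,GLM,BDT} are not covered as they stand.

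Finally, Theorem~\ref{th:main} reduces the study of the front to that of the bulk, but does not
itself establish convergence in the bulk.  For branching annihilating random walk with small range,
or with $\mu\ge e^2$, we do not know whether (C3) holds whenever the process survives.

\end{document}
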